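\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\Hsg}{\mathrm{Hom}_{\mathrm{sg}}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\DeclareMathOperator{\Hom}{Hom}
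\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{\textsc{Higher contraction algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theory of contraction algebras and noncommutative twists from type $A$ flops of $3$-folds, whose bases are the hypersurfaces $y_0y_1=f_0\cdots f_k$, to the hypersurfaces $y_0\cdots y_l=f_0\cdots f_k$ in any dimension. The single contraction algebra is replaced by a tower of $l$ algebras, all of which we compute. The $i$th has codimension $2i+1$, and is the stable endomorphism algebra of a module of period $2i$. When any $l+1$ of the $f_j$ form a regular sequence and any $l$ of them meet transversally, the tower ends in a noncommutative crepant resolution with $\binom{k+l}{l}$ simple modules.

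We then show that each level of the tower gives a twist autoequivalence of the resolution, and that these twists generate a free abelian group of rank $l$. In dimension $2l+1$ the last contraction algebra is finite dimensional and self-injective, as it is for $3$-folds.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Donovan and Wemyss \cite{DW} attach to a $3$-fold flop a finite dimensional algebra, the \emph{contraction algebra}. They prove that it is self-injective, that it has projective dimension three over the tilting algebra, and that twisting around it is an autoequivalence. For smooth $3$-folds it is now known to be a complete invariant \cite{JKM}, and it has led to a classification \cite{Taming}.

In higher dimensions two ingredients of this theory are lost. Fibres need not be curves, so Van den Bergh's construction \cite{VdB1d} no longer supplies a tilting algebra. Further, the $2$-periodicity of matrix factorizations, which is what makes the twist invertible, is tied to codimension three. In this paper we replace both ingredients for a family of hypersurfaces that contains all smooth type $A$ flops of $3$-folds. The main point is that periodicity renews itself. After a module of period $2i$ has been used to partially resolve the singularity, what remains is governed by a module of period $2i+2$.

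\subsection{Background on type $A$ flops}\label{setup}
Let $S$ be a power series ring over $\K$, and let $f_0,\ldots,f_k$ lie in its maximal ideal. We consider the following conditions.
\begin{itemize}
\item[$(\mathrm{CI}_r)$] Any $r$ or fewer of the $f_j$ form a regular sequence.
\item[$(\mathrm{TR}_r)$] Any $r$ or fewer of the $f_j$ are part of a regular system of parameters.
\end{itemize}
Fix $1\leq l\leq k$, assume $(\mathrm{CI}_{l+1})$, and set
\[
R:=\frac{S[[y_0,\ldots,y_l]]}{(y_0\cdots y_l-f_0\cdots f_k)},\qquad n:=\dim R=\dim S+l.
\]
At a singular point two of the $y_j$ and one of the $f_j$ vanish, so $R$ is a Gorenstein normal domain.

If $l=1$ and $\dim S=2$, then $(\mathrm{CI}_2)$ and $(\mathrm{TR}_1)$ say that the $f_j$ are distinct smooth branches. The resulting $R$ are the bases of the smooth type $A$ flops \cite{Katz}, and their noncommutative resolutions are well understood \cite{BIKR,IWcA}. For $l\geq2$ the geometry is different. For instance, if the $f_j$ are coordinates then $\Spec R$ is toric, given by a product of two simplices, and its small resolutions have fibres of dimension $l$. In general the $f_j$ are arbitrary power series, there may be many more of them than variables, and no torus action is assumed.

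Recall that for a nonzero reflexive $R$-module $M$, the algebra $\End_R(M)$ is a \emph{modification algebra} if it is a maximal Cohen--Macaulay $R$-module. It is a \emph{noncommutative crepant resolution} (NCCR) if also its global dimension is finite \cite{VdBNCCR}.

\subsection{Higher contraction algebras}
An $i$-element subset $I\subseteq\{1,\ldots,k\}$ cuts $\{0,\ldots,k\}$ into $i+1$ consecutive intervals $I_0,\ldots,I_i$. In \S\ref{interval section} we define an $S$-algebra $A_i$, with one vertex for each such $I$, in which
\[
e_{I'}A_ie_I\cong S\Big/\Big(\prod_{j\in I_0\cap I'_0}f_j,\ \ldots,\ \prod_{j\in I_i\cap I'_i}f_j\Big).
\]
Let $B_i$ be the same algebra built from $y_0,\ldots,y_l\in\K[[y_0,\ldots,y_l]]$. We call the completed tensor product $C_i:=A_i\boxtimes B_i$ the \emph{$i$th contraction algebra}. Note that $B_l=\K$, so $C_l=A_l$. Our first main theorem is as follows.

\begin{thm}[=\ref{tower}, \ref{NCCR}]\label{main 1}
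There are maximal Cohen--Macaulay $R$-modules $M_0=R,M_1,\ldots,M_l$ such that, setting $\Lambda_i:=\End_R(M_0\oplus\cdots\oplus M_i)$, the following hold.
\begin{enumerate}
\item Each $\Lambda_i$ is a basic modification algebra, and $M_i$ has $\binom ki\binom li$ indecomposable summands.
\item For $i\geq1$, the quotient of $\Lambda_i$ by the maps factoring through $\add(M_0\oplus\cdots\oplus M_{i-1})$ is $C_i$.
\item If $(\mathrm{TR}_l)$ holds, then $\Lambda:=\Lambda_l$ is an NCCR of $R$, with $\binom{k+l}{l}$ simple modules.
\end{enumerate}
\end{thm}

\begin{example}[Higher pagodas]
Take $k=l$ and $S=\K[[x_1,\ldots,x_l,z]]$, and for $d\geq1$ consider
\[
y_0\cdots y_l=(x_1+\cdots+x_l+z^d)\,x_1\cdots x_l .
\]
Both $(\mathrm{CI}_{l+1})$ and $(\mathrm{TR}_l)$ hold. This hypersurface of dimension $2l+1$ therefore has an NCCR with $\binom{2l}{l}$ simples, and its last contraction algebra is $\K[z]/z^d$. For $l=1$ it is Reid's pagoda of width $d$.
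\end{example}

\subsection{New autoequivalence results}
We say that a vertex of $\Lambda$, or the corresponding simple module, has \emph{level} $i$ if it comes from $M_i$. For $1\leq i\leq l$, let $\cI_i\subset\Lambda$ be the ideal generated by the vertices of level less than $i$, and put $D_i:=\Lambda/\cI_i$. Thus $D_1$ is the stable endomorphism algebra of the whole module, and $D_l=A_l$. The next theorem does not require $(\mathrm{TR}_l)$, so it allows $\Lambda$ to be singular.

\begin{thm}[=\ref{twists}, \ref{abelian}]\label{main 2}
Let $1\leq i\leq l$.
\begin{enumerate}
\item $D_i$ is a Cohen--Macaulay $R$-module of codimension $2i+1$, and has projective dimension $2i+1$ over $\Lambda$.
\item The twist $T_i:=\RHom_\Lambda(\cI_i,-)$ is an autoequivalence of $\Db(\md\Lambda)$. It fixes the projectives of level less than $i$, and shifts the simples of level at least $i$ by $[-2i]$.
\item The functors $T_1,\ldots,T_l$ commute, and generate a free abelian group of rank $l$.
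\end{enumerate}
\end{thm}

When $\dim S=l+1$, the algebra $A_l$ is finite dimensional and self-injective. Its dimension is given in \ref{fd} by a formula of the same shape as Toda's \cite{Toda}. Table~\ref{table} compares this case with that of $3$-folds.

\begin{table}[h]
\begin{tabular}{lcc}
\toprule
& type $A$ flops & $\dim S=l+1$\\
\midrule
dimension of $R$ & $3$ & $2l+1$\\
simples of $\Lambda$ & $k+1$ & $\binom{k+l}{l}$\\[2pt]
simples of the last contraction algebra & $k$ & $\binom kl$\\
its projective dimension over $\Lambda$ & $3$ & $2l+1$\\
commuting twists & $1$ & $l$\\
\bottomrule
\end{tabular}
\medskip
\caption{The $3$-fold theory and its extension.}\label{table}
\end{table}

\subsection{Relation to earlier work}
For $l=1$ the results above are known \cite{BIKR,IWcA,DW,DWenh}. Twists around the full stable endomorphism algebra in higher dimensions, such as $T_1$, are studied in \cite{DWenh}, given a tilting bundle. Our contribution concerns the levels $i\geq2$.

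When the $f_j$ are coordinates, the algebras in \S\ref{interval section} are versions of the bordered knot Floer algebras of Ozsv\'ath and Szab\'o \cite{OS}. Lekili and Polishchuk \cite{LP} relate those algebras to symmetric products of surfaces, and to resolutions of normal crossing divisors. Our \ref{periodic A} has the same shape as the computation of the homology of the pong algebra in \cite{Pong}. We prove directly everything that we need about these algebras.

The passage from a periodic module to a twist, in \S\ref{orders section}, adapts \cite[\S5]{DW} and \cite[\S6]{IW} to arbitrary period; see also \cite{Dugas}. The idea of completing a modifying module to an NCCR by adding syzygies appears in \cite{SVdB}. For other constructions of NCCRs in higher dimensions, see \cite{HN} and its references.

\subsection{What is not proved}
These results fall short of a theory for arbitrary flops in higher dimensions, and they do not address the Bondal--Orlov conjecture. Within our family, for $l\geq2$ we do not prove that $\Lambda$ is derived equivalent to a commutative crepant resolution, nor that the contraction algebras determine $R$.

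\subsection{Conventions}\label{conventions}
Modules are finitely generated right modules unless stated otherwise. All algebras are module-finite over a complete local ring, so Krull--Schmidt holds, and finiteness of global dimension can be tested on simples. We write $\Omega$ for the minimal syzygy, $\thick$ for the thick closure, and $\Dsg(\Gamma)$ for the quotient of $\Db(\md\Gamma)$ by the perfect complexes. Morphisms in $\Dsg(\Gamma)$ are denoted by $\Hsg$. We use three standard facts.
\begin{enumerate}
\item[(F1)] Suppose that $\Ext^r_\Gamma(U,\Gamma)=0$ for all $r>d$. Then $\Ext^t_\Gamma(U,V)\cong\Hsg(U,V[t])$ for all modules $V$ and all $t>d$. If $d=0$, then also $\uHom_\Gamma(U,V)\cong\Hsg(U,V)$. See \cite[\S6.3]{Buchweitz} and the proof of \cite[1.21]{Orlov}.
\item[(F2)] Let $\Sigma=\End_R(M)$ be a modification algebra. Then $\Sigma\cong\Hom_R(\Sigma,R)$ as bimodules, and $\Hom_R(M,-)$ is an equivalence from reflexive $R$-modules to $\Sigma$-modules that are reflexive over $R$ \cite[2.4]{IR}. Hence $\RHom_\Sigma(-,\Sigma)\cong\RHom_R(-,R)$. The category $\CM\Sigma$ of $\Sigma$-modules that are maximal Cohen--Macaulay over $R$ is Frobenius, with stable category $\Dsg(\Sigma)$ \cite[4.4.1]{Buchweitz}.
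\item[(F3)] The bounded derived category of a Serre quotient is the corresponding Verdier quotient \cite[3.2]{Miyachi}. In particular, if $e\in\Gamma$ is an idempotent and $\Db(\md e\Gamma e)=\thick(\Gamma e)$, then $\Db(\md\Gamma)$ is generated by $\Gamma$ together with the $\Gamma/\Gamma e\Gamma$-modules.
\end{enumerate}

\section{Interval Algebras}\label{interval section}

This section concerns only $S$ and $f_0,\ldots,f_k$, and we state the hypotheses $(\mathrm{CI}_r)$ and $(\mathrm{TR}_r)$ where they are needed. We define the algebras $A_i$, and show that $A_{i+1}$ is the stable endomorphism algebra of an $A_i$-module of period $2i+2$.

\subsection{Definitions}\label{defs}
For $K\subseteq\{0,\ldots,k\}$ put $f_K:=\prod_{j\in K}f_j$, so that $f_\varnothing=1$. Intervals are intervals of integers, and $\langle a,b\rangle:=[\min(a,b),\max(a,b))$.

Let $\cJ_i$ be the set of $i$-element subsets of $\{0,\ldots,k\}$. For $J=\{b_1<\cdots<b_i\}$ put $b_{i+1}:=k+1$, and call $J(s):=[b_s,b_{s+1})$ the $s$th \emph{block} of $J$, where $1\leq s\leq i$. For $J,J',J''\in\cJ_i$ define
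\[
\fa(J,J'):=\big(f_{J(s)\cap J'(s)}\mid 1\leq s\leq i\big),\qquad
w(J,J',J''):=\prod_{s=1}^i f_{\langle b_s,b'_s\rangle\cap\langle b'_s,b''_s\rangle}.
\]

\begin{defin}
The \emph{interval algebra} $E_i=E_i(S;f_0,\ldots,f_k)$ is
\[
\bigoplus_{J,J'\in\cJ_i}\big(S/\fa(J,J')\big)\,\gamma_{J'J},\qquad
\gamma_{J''J'}\,\gamma_{J'J}=w(J,J',J'')\,\gamma_{J''J},
\]
with all other products of generators zero. We write $e_J:=\gamma_{JJ}$ and $P_J:=e_JE_i$.
\end{defin}

We refer to $S_0:=\K[[x_0,\ldots,x_k]]$ with $f_j=x_j$ as the \emph{universal case}. Every other case is obtained from it by applying $-\otimes_{S_0}S$.

\begin{lemma}\label{well defined}
$E_i$ is a well-defined basic $S$-algebra, and $\gamma_{J'J}\mapsto\gamma_{JJ'}$ is an anti-involution.
\end{lemma}
\begin{proof}
It is enough to treat the universal case. Call $\tau=(t_1,\ldots,t_i)$ a \emph{transversal} of $J$ if $t_s\in J(s)$ for all $s$, and put $\p_\tau:=(x_{t_1},\ldots,x_{t_i})$. Then $\fa(J,J')$ is the intersection of the $\p_\tau$ over the common transversals of $J$ and $J'$.

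Put $\mu(J,J'):=\prod_sx_{[b'_s,b_s)}$, so that
\[
\mu(J,J')\,\mu(J',J'')=w(J,J',J'')\,\mu(J,J'').
\]
For each $\tau$, form the matrix algebra over $S_0/\p_\tau$ indexed by those $J$ that have $\tau$ as a transversal. Send $\gamma_{J'J}$ to $\mu(J,J')$ times the matrix unit if $\tau$ is common to $J$ and $J'$, and to zero otherwise. For a common $\tau$ we have $\mu(J,J')\notin\p_\tau$, so these maps together embed $E_i$ in the product of the matrix algebras.

Suppose that $\tau$ is a transversal of $J$ and $J''$ but not of $J'$. Then for some $s$ either $t_s<b'_s$ or $t_{s-1}\geq b'_s$. That entry of $\tau$ lies in $\langle b_s,b'_s\rangle\cap\langle b'_s,b''_s\rangle$, so $w(J,J',J'')\in\p_\tau$. Thus the stated product is matrix multiplication. The algebra is basic since $w(J,J',J)$ is not a unit for $J\neq J'$, and the last claim holds since $w$ is symmetric in $J$ and $J''$.
\end{proof}

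Let $\eps\in E_i$ be the sum of the $e_J$ with $0\in J$, and define
\[
A_i:=\eps E_{i+1}\eps .
\]
Labelling the vertex $\{0\}\cup I$ by $I$, this is the algebra of the introduction. In particular $A_0=S/(f_0\cdots f_k)$, which is a quotient of $E_0=S$.

\begin{lemma}\label{quotient}
For $i\geq1$ we have $E_i/E_i\eps E_i\cong A_i$.
\end{lemma}
\begin{proof}
Let $I,I'\in\cJ_i$ avoid $0$, and let $c:=\min(I\cup I')$. The corresponding entry of $E_i\eps E_i$ is generated by the $w(I,J,I')$ with $0\in J$. Each of these is divisible by $f_{[0,c)}$, with equality when $J$ is obtained from $I$ by replacing its least element by $0$. Now $\fa(I,I')+(f_{[0,c)})=\fa(\{0\}\cup I,\{0\}\cup I')$, and adjoining $0$ does not change $w$.
\end{proof}

We pass from the universal case to the general one as follows. Call $S_0/(x_{K_1},\ldots,x_{K_s})$, where the $K_j$ are pairwise disjoint and $s\leq r$, an \emph{$r$-block module}. Under $(\mathrm{CI}_r)$, such a module is either zero or $f_{K_1},\ldots,f_{K_s}$ is a regular sequence, so it has no higher Tor with $S$. This gives the following.

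\begin{lemma}\label{base change}
Assume $(\mathrm{CI}_r)$. If the terms and the homology modules of a bounded complex of $S_0$-modules are finite sums of $r$-block modules, then $-\otimes_{S_0}S$ commutes with taking its homology.
\end{lemma}

\subsection{A periodic resolution}
Let $J=\{b_1<\cdots<b_{i+1}\}\in\cJ_{i+1}$ with $0\notin J$. Write $K_0:=[0,b_1)$, and for $1\leq s\leq i+1$ write $K_s:=J(s)$ and $J^s:=\{0\}\cup J\setminus\{b_s\}$. Consider the sequence of projective $E_{i+1}$-modules
\begin{equation}\label{KJ}
0\to P_J\to P_{J^1}\to\cdots\to P_{J^{i+1}}\xrightarrow{\,f_{K_{i+1}}\,}P_{J^{i+1}}\to\cdots\to P_{J^1}\to P_J,
\end{equation}
where each unlabelled map is left multiplication by the relevant $\gamma$.

\begin{prop}\label{resolution}
Assume $(\mathrm{CI}_{i+2})$. Then \eqref{KJ} is a projective resolution of $e_J(E_{i+1}/E_{i+1}\eps E_{i+1})$.
\end{prop}
\begin{proof}
By \ref{base change} we may work in the universal case. We multiply \eqref{KJ} on the right by $e_{J'}$, where $J'\in\cJ_{i+1}$ has blocks $K'_s=[b'_s,b'_{s+1})$, and we put $K'_0:=[0,b'_1)$. Set
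\[
\alpha_s:=x_{K_{s-1}\cap K'_s}\quad(1\leq s\leq i+1),\qquad \beta_s:=x_{K_s\cap K'_s}\quad(0\leq s\leq i+1).
\]
These are monomials in pairwise disjoint sets of variables, and some may equal $1$. Define
\begin{align*}
V_s&:=S_0/(\alpha_1,\ldots,\alpha_s,\beta_{s+1},\ldots,\beta_{i+1}),\\
W_s&:=S_0/(\alpha_1,\ldots,\alpha_{s-1},\alpha_s\beta_s,\beta_{s+1},\ldots,\beta_{i+1}).
\end{align*}
The blocks of $J^s$ are $K_0,\ldots,K_{s-2},K_{s-1}\cup K_s,K_{s+1},\ldots,K_{i+1}$. Hence $P_{J^s}e_{J'}=W_s$, whilst $P_Je_{J'}=V_0$. There are short exact sequences
\[
0\to V_{s-1}\xrightarrow{\alpha_s}W_s\to V_s\to0,\qquad
0\to V_s\xrightarrow{\beta_s}W_s\to V_{s-1}\to0,
\]
and $\beta_0$ is a nonzerodivisor on $V_0$. Splicing gives an exact sequence
\begin{equation}\label{spliced}
0\to V_0\xrightarrow{\alpha_1}W_1\xrightarrow{\alpha_2}\cdots\xrightarrow{\alpha_{i+1}}W_{i+1}\xrightarrow{\beta_{i+1}}W_{i+1}\xrightarrow{\beta_i}\cdots\xrightarrow{\beta_1}W_1\xrightarrow{\beta_0}V_0 .
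\end{equation}

We check that its maps are those of \eqref{KJ}. By the formula for $w$, the map into $W_s$ in the left half of \eqref{KJ} is multiplication by $x_{K_{s-1}\cap[b'_s,k]}$, which is a multiple of $\alpha_s$. It equals $\alpha_s$ unless $b'_{s+1}<b_s$. In that case $\beta_s=1$, so $\alpha_s$ vanishes in $W_s$ and both maps are zero.

The map into $W_s$ in the right half, including the middle map, is multiplication by $x_{K_s\cap[0,b'_{s+1})}$, which is a multiple of $\beta_s$. It equals $\beta_s$ unless $b_s<b'_s$. In that case $\alpha_s=1$, and again both maps are zero.

The last map of \eqref{KJ} is multiplication by $\beta_0$. Its cokernel $V_0/\beta_0V_0$ is zero if $0\in J'$, and otherwise is the required module by the proof of \ref{quotient}.
\end{proof}

For any $J\in\cJ_{i+1}$ put $L_J:=P_J\eps\in\md A_i$. Those with $0\in J$ are the indecomposable projectives. We write $L=L^{(i)}$ for the sum of the $L_J$ with $0\notin J$.

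\begin{cor}\label{periodic A}
Assume $(\mathrm{CI}_{i+2})$, put $m:=2i+2$, and let $0\notin J\in\cJ_{i+1}$.
\begin{enumerate}
\item\label{pA1} $L_J\cong f_{K_0}L_{J^1}$, and there is an exact sequence with $m$ projective middle terms
\[
0\to L_J\to L_{J^1}\to\cdots\to L_{J^{i+1}}\to L_{J^{i+1}}\to\cdots\to L_{J^1}\to L_J\to0 .
\]
We denote its class by $v_J\in\Ext^m_{A_i}(L_J,L_J)$.
\item\label{pA2} $\End_{A_i}(A_i\oplus L)\cong E_{i+1}$ and $\uEnd_{A_i}(L)\cong A_{i+1}$.
\item\label{pA3} $\Ext^t_{A_i}(L,A_i)=0$ for $t>0$, and $\Ext^t_{A_i}(L,L)=0$ unless $m$ divides $t$.
\item\label{pA4} Composition with $v_J$, from $\Ext^{rm}_{A_i}(L_J,L)$ to $\Ext^{(r+1)m}_{A_i}(L_J,L)$, is bijective for $r\geq1$. For $r=0$ it induces an isomorphism from $\uHom_{A_i}(L_J,L)$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Multiply \ref{resolution} by $\eps$. The composition $L_{J^1}\to L_J\to L_{J^1}$ is $f_{K_0}$.

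(2) and (3) Apply $\Hom_{A_i}(-,L_{J'})$ to the projective terms in (1). By the anti-involution, the result is the part of \eqref{spliced} formed by the $W_s$. Thus $\Hom(L_J,L_{J'})=e_{J'}E_{i+1}e_J$, the groups $\Ext^t(L_J,L_{J'})$ vanish for $0<t<m$, and $\Ext^m(L_J,L_{J'})=V_0/\beta_0V_0$, which is zero if $0\in J'$. Now use \ref{quotient} and the periodicity in (1).

(4) The class $v_J$ is invertible in $\Dsg(A_i)$, so this follows from (3) and (F1).
\end{proof}

\subsection{Global dimension and filtrations}

\begin{prop}\label{E regular}
If $(\mathrm{TR}_i)$ holds, then $E_i$ has finite global dimension.
\end{prop}
\begin{proof}
We have $E_0=S$, and $E_i=0$ if $i>k+1$. In the remaining cases we induct on $k$. Write $E:=E_i$ and $e:=1-\eps$. Then $eEe=E_i(S;f_1,\ldots,f_k)$ has finite global dimension.

Let $J=\{0<b_2<\cdots<b_i\}$. If $b_2=1$, then $P_Je=0$ and $f_0P_J=0$. If $b_2>1$, let $J^+$ be obtained from $J$ by replacing $0$ by $1$. Every transversal of $J^+$ is a transversal of $J$, so $P_{J^+}\to P_J$ is injective in the universal case. At the vertex $J'$ this map is multiplication by $1$ if $0\notin J'$, and by $f_0$ if $0\in J'$. Hence it is injective in general by \ref{base change}, and its image is $P_JeE$.

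It follows that $E/EeE$ has projective dimension at most one over $E$, and is isomorphic to $E_{i-1}(S/f_0;f_1,\ldots,f_k)$. This algebra has finite global dimension by induction. Thus all $E/EeE$-modules are perfect over $E$, and (F3) completes the proof.
\end{proof}

\begin{cor}\label{L perfect}
Assume $(\mathrm{CI}_{i+1})$. Then $L^{(i)}$, viewed as a module through $E_i\to A_i$, has finite projective dimension over $E_i$.
\end{cor}
\begin{proof}
In the universal case there is a finite projective resolution by \ref{E regular}. Apply \ref{base change} to it.
\end{proof}

\begin{lemma}\label{filtration}
Assume $(\mathrm{CI}_{i+2})$ and $(\mathrm{TR}_{i+1})$. For $0\leq c\leq k$, let $A_i^{(c)}$ be the quotient of $A_i$ by the ideal $\{a\mid f_{[0,c)}a\in f_{[0,c]}A_i\}$. Then $A_i^{(c)}$ has finite global dimension, and as an $A_i$-module it lies in $\thick(A_i\oplus L)$.
\end{lemma}
\begin{proof}
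As a module, $A_i^{(c)}\cong f_{[0,c)}A_i/f_{[0,c]}A_i$. For a vertex $I$ of $A_i$, the module $f_{[0,c)}e_IA_i$ is $L_{\{c\}\cup I}$ if $I\subseteq[c+1,k]$, by \ref{periodic A}\eqref{pA1}, and is zero otherwise. Since also $f_{[0,k]}A_i=0$, this proves the second claim.

The entry of $A_i^{(c)}$ at $(I,I')$ is therefore $S/(f_c,\fa(I,I'))$ if $I,I'\subseteq[c+1,k]$, and zero otherwise. Thus $A_i^{(c)}\cong E_i(S/f_c;f_{c+1},\ldots,f_k)$, and \ref{E regular} applies.
\end{proof}

\section{Periodic Modules over Modification Algebras}\label{orders section}

From now on we keep the setup of \S\ref{setup}. This section describes the effect of adjoining a periodic module to a modification algebra $\Sigma$.

\begin{defin}
Let $Z=\bigoplus_\alpha Z_\alpha\in\CM\Sigma$, where the $Z_\alpha$ are indecomposable, non-projective and pairwise non-isomorphic, and let $m\geq2$. We say that $Z$ is \emph{purely $m$-periodic} if $\Omega^mZ_\alpha\cong Z_\alpha$ for every $\alpha$, and $\Ext^r_\Sigma(Z,Z)=0$ for $0<r<m$.
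\end{defin}

For such a $Z$, put $G:=\Sigma\oplus Z$ and $\Gamma:=\End_\Sigma(G)$. Let $e$ and $e_\alpha$ be the idempotents corresponding to $\Sigma$ and $Z_\alpha$, and set $\cI:=\Gamma e\Gamma$ and $D:=\Gamma/\cI=\uEnd_\Sigma(Z)$. We write $U_\sigma$ for the twist of a module $U$ by an automorphism $\sigma$.

\begin{prop}\label{adjoin}
Suppose that $Z$ is purely $m$-periodic.
\begin{enumerate}
\item\label{ad1} There are projective resolutions
\[
0\to e_\alpha\Gamma\to Q_{m-1}\to\cdots\to Q_0\to e_\alpha\Gamma\to e_\alpha D\to0
\]
with $Q_r\in\add e\Gamma$, and similarly on the left. The left module $\Ext^r_\Gamma(D,\Gamma)$ is $D$ for $r=m+1$, and is zero otherwise.
\item\label{ad2} There is an $R$-algebra automorphism $\sigma$ of $D$, fixing every $e_\alpha$, such that the bimodule $\Tor^\Gamma_r(D,D)$ is $D$ for $r=0$, is $D_\sigma$ for $r=m+1$, and is zero otherwise.
\item\label{ad3} $-\Lotimes_\Gamma\cI$ is an autoequivalence of $\Db(\md\Gamma)$, and sends each $D$-module $U$ to $U_\sigma[m]$.
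\item\label{ad4} If $\depth_RD\geq n-m-1$, then $\Gamma$ is a modification algebra.
\end{enumerate}
\end{prop}
\begin{proof}
(1) There is an exact sequence
\begin{equation}\label{period}
0\to Z_\alpha\to F_{m-1}\to\cdots\to F_0\to Z_\alpha\to0
\end{equation}
with projective $F_r$. For $0<r<m$ we have $\uHom(G,\Omega^rZ_\alpha)\cong\Ext^{m-r}(Z,Z_\alpha)=0$. Hence applying $\Hom_\Sigma(G,-)$ gives a resolution of $\uHom(G,Z_\alpha)=e_\alpha D$. Likewise, applying $\Hom_\Sigma(-,G)$ gives a resolution of $\uHom(Z_\alpha,G)=De_\alpha$. The two complexes are $\Gamma$-dual, which computes $\Ext_\Gamma^r(D,\Gamma)$.

(2) Tensoring the resolutions with $D$ kills every $Q_r$. This gives the vanishing, and identifies $\Tor_{m+1}$ with $\uHom(Z,\Omega^mZ)$, where $D$ acts on the left through the autoequivalence $\Omega^m$. A choice of isomorphisms $\Omega^mZ_\alpha\cong Z_\alpha$ yields $\sigma$.

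(3) By (1), the module $\cI=e\Gamma\oplus(1-e)\cI$ is perfect, and $\Gamma\in\thick(\cI)$. Also by (1), the complex $\RHom_\Gamma(\cI,\Gamma)$ has cohomology $\Gamma$ in degree $0$ and $D$ in degree $m$, whilst $\RHom_\Gamma(\cI,D)$ has only $D$, in degree $m$. The surjection $\Gamma\to D$ identifies the two copies of $D$. Hence left multiplication gives $\Gamma\cong\RHom_\Gamma(\cI,\cI)$. So $\cI$ is a tilting bimodule, and induces an autoequivalence \cite{Rickard}.

By (2), the complex $U\Lotimes_\Gamma D\cong U\Lotimes_D(D\Lotimes_\Gamma D)$ has homology $U$ in degree $0$ and $U_\sigma$ in degree $m+1$. The triangle $U\Lotimes_\Gamma\cI\to U\to U\Lotimes_\Gamma D\to$ then gives the last claim.

(4) By (F2), $\Gamma$ is the endomorphism algebra of a reflexive $R$-module, and $\Hom_\Sigma(Z,\Sigma)$ is maximal Cohen--Macaulay. It remains to treat $H:=\End_\Sigma(Z)$. By (1) there is an exact sequence
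\[
0\to H\to X_{m-1}\to\cdots\to X_0\to H\to D\to0
\]
with each $X_r$ maximal Cohen--Macaulay. Suppose that $\delta:=\depth H<n$, and let $H':=\Ker(H\to D)$. Then $\mathrm H_\m^{\delta-m}(H')\cong\mathrm H^\delta_\m(H)\neq0$. This is impossible, since $\mathrm H_\m^{\delta-m-1}(D)$ and $\mathrm H_\m^{\delta-m}(H)$ both vanish.
\end{proof}

\section{The Tower of Contraction Algebras}

\subsection{Notation}
Put $\bar S:=\K[[y_0,\ldots,y_l]]$ and $Q:=S[[y_0,\ldots,y_l]]$. We apply \S\ref{interval section} also to $y_0,\ldots,y_l\in\bar S$, which satisfy every $(\mathrm{CI}_r)$ and $(\mathrm{TR}_r)$. On that side we write $B_i$ in place of $A_i$, and put a bar over all other symbols.

For $U\in\md S$ and $V\in\md\bar S$, set $U\boxtimes V:=U\otimes_SQ\otimes_{\bar S}V$. This is exact in each variable, since $Q\otimes_{\bar S}V$ is flat over $S$, and symmetrically. Taking products of projective resolutions gives the K\"unneth formula for Ext groups over $C_i=A_i\boxtimes B_i$.

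Both $f_0\cdots f_k$ and $y_0\cdots y_l$ annihilate $C_i$, so it is an $R$-algebra. For $i\leq l$, each nonzero entry of $C_i$ is a quotient of $Q$ by a regular sequence of length $2i+2$. Therefore
\begin{equation}\label{depth C}
\depth_RC_i=\dim_RC_i=n-2i-1 .
\end{equation}

\subsection{Strategy}
We construct the algebras $\Lambda_i$ by induction. We view $L^{(i)}\boxtimes\bar L^{(i)}$ as an object of $\Dsg(\Lambda_i)$, show that it is purely $(2i+2)$-periodic with endomorphism algebra $C_{i+1}$, and adjoin it using \ref{adjoin}. The following definition records what must be carried from one step to the next.

\begin{defin}
A \emph{stage of level $i$} is a modification algebra $\Lambda_i$, with a surjection of $R$-algebras $\Lambda_i\to C_i$, satisfying the following.
\begin{enumerate}
\item[(a)] $\Tor_r^{\Lambda_i}(C_i,C_i)$ vanishes for $r\neq0,2i+1$. For $r=2i+1$ it is $(C_i)_\sigma$, where $\sigma$ is an $R$-algebra automorphism fixing the vertex idempotents.
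\item[(b)] If $U\in\md A_i$ is perfect over $E_i$, then $U\boxtimes B_i$ is perfect over $\Lambda_i$. If $V\in\md B_i$ is perfect over $\bar E_i$, then $A_i\boxtimes V$ is perfect over $\Lambda_i$.
\end{enumerate}
\end{defin}

\begin{lemma}\label{base}
$\Lambda_0:=R$ is a stage of level $0$.
\end{lemma}
\begin{proof}
We have $C_0=R/(y_0\cdots y_l)$, which gives (a). For (b), $U\boxtimes B_0\cong U\otimes_SR$ and $A_0\boxtimes V\cong R\otimes_{\bar S}V$, and $R$ is flat over both $S=E_0$ and $\bar S=\bar E_0$.
\end{proof}

\subsection{A K\"unneth formula in the singularity category}
Let $\Lambda_i$ be a stage of level $i<l$. In this subsection we write $A,B,C$ for $A_i,B_i,C_i$, and put $m:=2i+2$. By (b) and \ref{L perfect}, both $L\boxtimes B$ and $A\boxtimes\bar L$ are perfect over $\Lambda_i$. Hence there is an exact functor
\[
F:=-\boxtimes\bar L\colon\Dsg(A)\to\Dsg(\Lambda_i),
\]
and $\uEnd_B(\bar L)=B_{i+1}$ acts on the object $FL$. The following is the key step.

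\begin{prop}\label{Kunneth}
For every $X\in\thick(L)\subseteq\Dsg(A)$, the natural map
\[
\Hsg(L,X)\boxtimes B_{i+1}\longrightarrow\Hsg(FL,FX)
\]
is bijective. The same holds with the roles of $A$ and $B$ exchanged.
\end{prop}
\begin{proof}
\emph{Step 1: change of rings.} By (a) there is a triangle $C_\sigma[m-1]\to C\Lotimes_{\Lambda_i}C\to C\to$ of complexes of $C$-bimodules. For $U\in\md C$ it gives a functorial triangle
\begin{equation}\label{Gysin triangle}
U_\sigma[m-1]\to U\Lotimes_{\Lambda_i}C\to U\xrightarrow{\ \theta_U\ }U_\sigma[m].
\end{equation}
Applying $\RHom_C(-,V)$ for $V\in\md C$, we obtain an exact sequence
\begin{multline}\label{Gysin}
\Ext_C^{t-m}(U_\sigma,V)\xrightarrow{\theta_U^*}\Ext_C^t(U,V)\to\Ext^t_{\Lambda_i}(U,V)\\
\to\Ext_C^{t-m+1}(U_\sigma,V)\xrightarrow{\theta_U^*}\Ext_C^{t+1}(U,V).
\end{multline}

\emph{Step 2: the class $\theta$.} Fix summands $L_J$ of $L$ and $\bar L_{\bar J}$ of $\bar L$. Denote their projective covers by $P$ and $\bar P$, and their classes from \ref{periodic A}\eqref{pA1} by $v$ and $\bar v$. Put
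\[
U:=L_J\boxtimes\bar L_{\bar J},\qquad U':=L_J\boxtimes\bar P,\qquad U'':=P\boxtimes\bar L_{\bar J}.
\]
By \ref{periodic A}\eqref{pA1}, each of these is the image of multiplication by an element of $R$ on the projective $C$-module $P\boxtimes\bar P$. Since $\sigma$ is $R$-linear and fixes the idempotents, there is an isomorphism $(P\boxtimes\bar P)_\sigma\cong P\boxtimes\bar P$, and it identifies each of $U,U',U''$ with its twist. These identifications are compatible with the surjections $U'\to U$ and $U''\to U$.

By \ref{periodic A}, the $S$-modules $\End(P)$ and $\End(L_J)$ are generated by the identity, $\Ext^m(L_J,L_J)$ is generated by $v$, and the intermediate Ext groups vanish. The same holds on the other side. Hence
\[
\theta_U=a\,(v\boxtimes1)+b\,(1\boxtimes\bar v),\qquad\theta_{U'}=a'\,(v\boxtimes1)
\]
for some $a,b,a'\in Q$. We claim that $a$ and $b$ are units.

Since $U'$ is perfect over $\Lambda_i$, the complex $U'\Lotimes_{\Lambda_i}C$ is perfect over $C$. So by \eqref{Gysin triangle}, composition with $\theta_{U'}$ is bijective on $\Ext^*_C(U',U')$ in large degrees. The same is true of $v\boxtimes1$. Thus $a'$ acts bijectively on the nonzero finitely generated $Q$-module $\Ext_C^{rm}(U',U')$ for $r\gg0$, and is a unit by Nakayama's lemma.

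Let $p\colon\bar P\to\bar L_{\bar J}$ be the cover. Since $\bar v\circ p=0$, naturality of $\theta$ gives $(a-a')(v\boxtimes p)=0$. As $v\boxtimes p\neq0$, the element $a-a'$ is not a unit, and so $a$ is a unit. Using $U''$ in the same way, $b$ is a unit.

\emph{Step 3: large degrees.} Take $V:=L\boxtimes\bar L$, and put $X_r:=\Ext_A^{rm}(L_J,L)$ and $Y_s:=\Ext_B^{sm}(\bar L_{\bar J},\bar L)$. Then $\Ext_C^t(U,V)$ vanishes unless $m$ divides $t$, and in degree $jm$ the map $\theta_U^*$ is
\[
av+b\bar v\colon\bigoplus_{r+s=j}X_r\boxtimes Y_s\longrightarrow\bigoplus_{r+s=j+1}X_r\boxtimes Y_s .
\]
Let $j\geq1$, and project the target away from the summand $X_j\boxtimes Y_1$. The resulting map is triangular. Its diagonal entries are
\[
av\colon X_j\boxtimes Y_0\to X_{j+1}\boxtimes Y_0,\qquad
b\bar v\colon X_r\boxtimes Y_s\to X_r\boxtimes Y_{s+1}\quad(s\geq1),
\]
and these are bijective by \ref{periodic A}\eqref{pA4} and Step 2. Hence $\theta_U^*$ is injective, with cokernel $X_j\boxtimes Y_1$.

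In this cokernel $avz=-b\bar vz$ for all $z\in X_j\boxtimes Y_0$. It follows that $X_{j+1}\boxtimes Y_0$ surjects onto the cokernel, with kernel $X_{j+1}\boxtimes\Ker(\bar v\colon Y_0\to Y_1)$. Combining \eqref{Gysin} with \ref{periodic A}\eqref{pA4}, and summing over $J$ and $\bar J$, we find that
\[
\Ext^t_A(L,L)\boxtimes\uEnd_B(\bar L)\longrightarrow\Ext^t_{\Lambda_i}(V,V)
\]
is bijective for all $t\geq2m$.

\emph{Step 4: conclusion.} By (F1), (F2) and Step 3, the proposition holds for $X=L[t]$ with $t\gg0$. Since $L\cong L[m]$ in $\Dsg(A)$, it holds for every shift of $L$. Both sides are cohomological functors of $X$, so it holds on $\thick(L)$. The argument is symmetric in $A$ and $B$.
\end{proof}

\subsection{The inductive step}

\begin{prop}\label{step}
Let $\Lambda_i$ be a stage of level $i<l$. Let $N_{i+1}\in\CM\Lambda_i$ be the module without projective summands that is isomorphic to $L^{(i)}\boxtimes\bar L^{(i)}$ in $\Dsg(\Lambda_i)$.
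\begin{enumerate}
\item $N_{i+1}$ is purely $(2i+2)$-periodic, and $\uEnd_{\Lambda_i}(N_{i+1})\cong C_{i+1}$.
\item $\Lambda_{i+1}:=\End_{\Lambda_i}(\Lambda_i\oplus N_{i+1})$ is a stage of level $i+1$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $N:=N_{i+1}$ and $m:=2i+2$.

(1) The stable endomorphism algebra and the Ext vanishing follow from \ref{Kunneth} and \ref{periodic A}. Since $C_{i+1}$ is basic, the indecomposable summands of $N$ are pairwise non-isomorphic, and correspond to the objects $L_J\boxtimes\bar L_{\bar J}$. Each is fixed by $[m]$, since $v_J$ is invertible in $\Dsg(A_i)$.

(2) By \eqref{depth C}, $\depth C_{i+1}=n-m-1$. So $\Lambda_{i+1}$ is a modification algebra by \ref{adjoin}\eqref{ad4}, and it satisfies (a) by \ref{adjoin}\eqref{ad2}.

For (b), let $U\in\md A_{i+1}$ be perfect over $E_{i+1}=\End_{A_i}(A_i\oplus L)$. A finite projective resolution of $U$ has the form $\Hom_{A_i}(A_i\oplus L,G_\bullet)$, with $G_r\in\add(A_i\oplus L)$. Since $U\eps=0$, the complex $G_\bullet$ is exact. Break it into short exact sequences
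\begin{equation}\label{pieces}
0\to X_{r+1}\to G_r\to X_r\to0\qquad(r\geq1),
\end{equation}
where $X_1=G_0$ and $X_r=0$ for $r\gg0$. Each $X_r$ lies in $\thick(A_i\oplus L)$. The cokernel of $\uHom(L,G_r)\to\uHom(L,X_r)$ is $U$ for $r=1$, and is zero for $r\geq2$. By \ref{Kunneth}, the cokernel $U_r$ of
\[
\Hsg(N,FG_r)\to\Hsg(N,FX_r)
\]
is therefore $U\boxtimes B_{i+1}$ for $r=1$, and zero for $r\geq2$.

The image of \eqref{pieces} under $F$ is a triangle. We represent it by an exact sequence $0\to Z'_{r+1}\to N^r\to Z_r\to0$ in $\CM\Lambda_i$. Here $N^r\in\add(\Lambda_i\oplus N)$, and $Z'_{r+1}$ agrees with $Z_{r+1}$ up to projective summands. Applying $h:=\Hom_{\Lambda_i}(\Lambda_i\oplus N,-)$ gives exact sequences of $\Lambda_{i+1}$-modules
\[
0\to h(Z'_{r+1})\to h(N^r)\to h(Z_r)\to U_r\to0 .
\]
Each $h(N^r)$ is projective, and so is $h(Z_r)$ for $r=1$ and for $r\gg0$. By descending induction, $h(Z_r)$ is perfect for $r\geq2$. The case $r=1$ then shows that $U\boxtimes B_{i+1}$ is perfect. The other half of (b) is symmetric.
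\end{proof}

\begin{thm}\label{tower}
There are modules $M_0=R,M_1,\ldots,M_l$ for which \ref{main 1}\textup{(1)} and \textup{(2)} hold, and each $\Lambda_i$ is a stage of level $i$.
\end{thm}
\begin{proof}
Start from \ref{base} and iterate \ref{step}. By (F2), $N_{i+1}=\Hom_R(M_0\oplus\cdots\oplus M_i,M_{i+1})$ for a reflexive $R$-module $M_{i+1}$, and $\Lambda_{i+1}=\End_R(M_0\oplus\cdots\oplus M_{i+1})$. Since $M_0=R$, the module $M_{i+1}$ is an $R$-summand of $N_{i+1}$, and so is maximal Cohen--Macaulay. Its indecomposable summands correspond to the $\binom k{i+1}\binom l{i+1}$ vertices of $C_{i+1}$.
\end{proof}

\subsection{Finite global dimension}

\begin{thm}\label{NCCR}
If $(\mathrm{TR}_l)$ holds, then $\Lambda=\Lambda_l$ is an NCCR of $R$ with $\binom{k+l}l$ simple modules.
\end{thm}
\begin{proof}
We prove by induction on $i$ that $\Db(\md\Lambda_i)$ is generated by $\Lambda_i$ and the $C_i$-modules. For $i=0$ this holds by (F3), since $R$ becomes regular on inverting $y_0\cdots y_l$.

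Suppose that it holds for some $i<l$, and let $U\in\md C_i$. Filter $U$ by the submodules $f_{[0,c)}U$, and then filter each subquotient in the same way using the $y_{[0,c')}$. The resulting subquotients are modules over the algebras $A_i^{(c)}\boxtimes B_i^{(c')}$ from \ref{filtration}. The simples of such an algebra are products of simples, so it has finite global dimension. Thus, by \ref{filtration},
\[
U\in\thick\big((A_i\oplus L)\boxtimes(B_i\oplus\bar L)\big).
\]
Over $\Lambda_i$, the modules $L\boxtimes B_i$ and $A_i\boxtimes\bar L$ are perfect. So is $C_i$: this is clear for $i=0$, and is \ref{adjoin}\eqref{ad1} otherwise. Hence $\Db(\md\Lambda_i)=\thick(\Lambda_i\oplus N_{i+1})$, and (F3) gives the claim for $i+1$.

Finally, $B_l=\K$ and $C_l=A_l$. By \ref{E regular} every $A_l$-module is perfect over $E_l$, hence over $\Lambda$ by (b). So every $\Lambda$-module is perfect. The number of simples is $\sum_i\binom ki\binom li=\binom{k+l}l$.
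\end{proof}

\section{Higher Noncommutative Twists}

By \ref{adjoin} and \ref{step}, the algebra $C_i$ gives an autoequivalence of $\Db(\md\Lambda_i)$. In this section we extend all of these to $\Lambda$. We assume only $(\mathrm{CI}_{l+1})$.

\subsection{Persistence of periodicity}
Write $M_\alpha$ for the indecomposable module at a vertex $\alpha$ of $\Lambda$. Fix $1\leq i\leq l$, and put $\Sigma:=\Lambda_{i-1}$ and $m:=2i$. For $\alpha$ of level at least $i$, set
\[
Z_\alpha:=\Hom_R(M_0\oplus\cdots\oplus M_{i-1},M_\alpha)\in\CM\Sigma .
\]
Let $Z^{j}$ be the sum of the $Z_\alpha$ over the levels $i,\ldots,j$, so that $\End_\Sigma(\Sigma\oplus Z^j)=\Lambda_j$ by (F2). A summand of level $j$ was constructed to have period $2j$ over $\Lambda_{j-1}$. We show that it also has period $2i$ over $\Lambda_{i-1}$.

\begin{prop}\label{persist}
For $i\leq j\leq l$, the module $Z^j$ is purely $m$-periodic, and lies in $\thick(\Sigma\oplus N_i)$.
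\end{prop}
\begin{proof}
Since $Z^i=N_i$, the case $j=i$ is \ref{step}. Assume the result for some $j<l$. Apply \ref{adjoin} to $Z^j$, keeping its notation $G,e,\cI,D,\sigma$, so that $\Gamma=\Lambda_j$.

Let $\alpha$ have level $j+1$. Then $N_\alpha:=\Hom_\Sigma(G,Z_\alpha)$ is an indecomposable summand of $N_{j+1}$. In $\Dsg(\Lambda_j)$ it is isomorphic to a $C_j$-module $U=L_J\boxtimes\bar L_{\bar J}$. As $Ue=0$, it follows that $Z_\alpha=N_\alpha e$ lies in $\thick(G)$, hence in $\thick(\Sigma\oplus N_i)$.

\emph{Step 1: Ext vanishing.} Write $Z:=Z^{j+1}$. By the above and \ref{step}, the modules $\Ext^r_\Sigma(Z,Z)$ with $r>0$ are supported on the support of $C_i$, which has codimension $m+1$. Suppose that the least $r>0$ with $\Ext^r_\Sigma(Z,Z)\neq0$ satisfies $r<m$. Localize at a minimal prime $\p$ of this module, whose height then exceeds $r+1$. A projective resolution $F_\bullet$ of $Z$ gives an exact sequence
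\[
0\to\End(Z)\to\Hom(F_0,Z)\to\cdots\to\Hom(F_{r-1},Z)\to X\to0,
\]
where $X$ is the kernel of the surjection $\Hom(\Omega^rZ,Z)\to\Ext^r(Z,Z)$. The source of this surjection has positive depth, and its target is nonzero of finite length, so $\mathrm H^1_\p(X)\neq0$. Hence $\mathrm H^{r+1}_\p(\End(Z))\neq0$. This contradicts the fact that $\Lambda_{j+1}$ is maximal Cohen--Macaulay.

\emph{Step 2: the module $N_\alpha\cI$.} The left module $D$ has finite projective dimension, and $N_\alpha$ is an arbitrarily high syzygy. Hence $\Tor_r^{\Lambda_j}(N_\alpha,D)=0$ for $r>0$, and so $N_\alpha\cI\cong N_\alpha\Lotimes_{\Lambda_j}\cI$. Since $\cI$ has projective dimension at most $m$ on the left, $N_\alpha\cI$ has a resolution of length $m$ by maximal Cohen--Macaulay $R$-modules. Thus its depth is at least $n-m$.

The $D$-module $U$ is obtained from an indecomposable projective by killing the vertices of level less than $j$, and then taking the image of multiplication by an element of $R$. Therefore $U_\sigma\cong U$. By \ref{adjoin}\eqref{ad3}, in $\Dsg(\Lambda_j)$ we have
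\[
N_\alpha\cI\cong U\Lotimes_{\Lambda_j}\cI\cong U[m]\cong N_\alpha[m].
\]

\emph{Step 3: periodicity.} For $0<r<m$, Step 1 and the periodicity of $Z^j$ give $\uHom(G,\Omega^rZ_\alpha)\cong\Ext^{m-r}(Z^j,Z_\alpha)=0$. So the minimal projective resolution $F_\bullet$ of $Z_\alpha$ yields an exact sequence
\[
0\to\Hom(G,\Omega^mZ_\alpha)\to\Hom(G,F_{m-1})\to\cdots\to\Hom(G,F_0)\to N_\alpha\cI\to0 .
\]
By Step 2, its left-hand term lies in $\CM\Lambda_j$ and is stably isomorphic to $N_\alpha$. Hence it has $N_\alpha$ as a summand. Multiplying by $e$ shows that $Z_\alpha$ is a summand of $\Omega^mZ_\alpha$. The latter is indecomposable, since $\CM\Sigma$ is Frobenius, and so $\Omega^mZ_\alpha\cong Z_\alpha$.
\end{proof}

\subsection{The twist functors}
Recall that $D_i=\Lambda/\cI_i$ and $T_i=\RHom_\Lambda(\cI_i,-)$. We write $\K_\alpha$ for the simple $\Lambda$-module at $\alpha$.

\begin{thm}\label{twists}
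Let $1\leq i\leq l$, and let $\alpha$ have level at least $i$.
\begin{enumerate}
\item $D_i$ is a Cohen--Macaulay $R$-module of codimension $2i+1$, with projective dimension $2i+1$ over $\Lambda$, and
\[
\Ext^t_\Lambda(D_i,\K_\alpha)\cong\begin{cases}\K&\text{if }t=0,\,2i+1,\\0&\text{otherwise.}\end{cases}
\]
\item $T_i$ is an autoequivalence of $\Db(\md\Lambda)$, and fits into a functorial triangle
\[
\RHom_\Lambda(D_i,-)\to\mathrm{Id}\to T_i\to .
\]
\item $T_i(\K_\alpha)\cong\K_\alpha[-2i]$, and $T_i(e_\beta\Lambda)\cong e_\beta\Lambda$ whenever $\beta$ has level less than $i$.
\end{enumerate}
\end{thm}
\begin{proof}
By \ref{persist} we may apply \ref{adjoin} to $Z^l$, with $\Gamma=\Lambda$, $\cI=\cI_i$ and $m=2i$. Part (1) follows from \ref{adjoin}\eqref{ad1}, since $\Ext_R^r(D_i,R)\cong\Ext_\Lambda^r(D_i,\Lambda)$ by (F2).

The functor $T_i$ is right adjoint, hence inverse, to the equivalence in \ref{adjoin}\eqref{ad3}. The triangle comes from $0\to\cI_i\to\Lambda\to D_i\to0$. Part (3) holds because $\sigma$ fixes $\K_\alpha$, and because $e_\beta\cI_i=e_\beta\Lambda$.
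\end{proof}

\begin{thm}\label{abelian}
The autoequivalences $T_1,\ldots,T_l$ commute up to isomorphism, and generate a free abelian group of rank $l$.
\end{thm}
\begin{proof}
Let $i<j$. We work in the derived category of $\Lambda$-bimodules, where $\cI_i$ has an inverse $\cI_i^{-1}$. The automorphism $\sigma$ of $D_i$ fixes the vertex idempotents, so it descends to $D_j$. Arguing as in \ref{adjoin}\eqref{ad3} on each side, both $D_j\Lotimes_\Lambda\cI_i$ and $\cI_i\Lotimes_\Lambda D_j$ are isomorphic to $(D_j)_\sigma[2i]$. Conjugating the triangle $\cI_j\to\Lambda\to D_j\to$ therefore gives a triangle
\[
\cI_i^{-1}\Lotimes_\Lambda\cI_j\Lotimes_\Lambda\cI_i\to\Lambda\xrightarrow{\ \phi\ }D_j\to .
\]
The map $\phi$ is a morphism of bimodules, so it is determined by a central element $z\in D_j$.

Let $\alpha$ have level at least $j$. The natural map $\K_\alpha\to\K_\alpha\Lotimes_\Lambda D_j$ is a split monomorphism. Since $T_i$ preserves $\K_\alpha$ up to shift, so is $\K_\alpha\Lotimes_\Lambda\phi$. Taking $\mathrm H^0$ shows that $z$ acts invertibly on $\K_\alpha$. Hence $z$ is a unit, the first term of the triangle is isomorphic to $\cI_j$, and $T_iT_j\cong T_jT_i$.

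Now suppose that $T_1^{n_1}\cdots T_l^{n_l}\cong\mathrm{Id}$, and that $i$ is minimal with $n_i\neq0$. Choose $\alpha$ of level $i$. Every $T_j$ with $j>i$ fixes $e_\alpha\Lambda$, so $T_i^{n_i}(e_\alpha\Lambda)\cong e_\alpha\Lambda$. But then
\[
\K\cong\RHom_\Lambda(T_i^{n_i}(e_\alpha\Lambda),\K_\alpha)\cong\RHom_\Lambda(e_\alpha\Lambda,\K_\alpha[2in_i])\cong\K[2in_i],
\]
which is a contradiction.
\end{proof}

\subsection{The finite dimensional contraction algebra}
Suppose finally that $\dim S=l+1$. For $\tau=\{t_0<\cdots<t_l\}\subseteq\{0,\ldots,k\}$, put
\[
n_\tau:=\dim_\K S/(f_{t_0},\ldots,f_{t_l}),\qquad d_\tau:=\prod_{s=1}^l(t_s-t_{s-1}).
\]

\begin{cor}\label{fd}
If $\dim S=l+1$, then $A_l$ is a finite dimensional self-injective algebra, and
\[
\dim_\K A_l=\sum_\tau n_\tau\,d_\tau^{\,2}.
\]
\end{cor}
\begin{proof}
Intersection multiplicities are additive in each equation. Hence $\dim_\K e_{I'}A_le_I$ is the sum of the $n_\tau$ over the common transversals of $\{0\}\cup I$ and $\{0\}\cup I'$. A given $\tau$ is a transversal of $\{0<a_1<\cdots<a_l\}$ exactly when $t_{s-1}<a_s\leq t_s$ for all $s$. This happens for $d_\tau$ vertices, which gives the formula.

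Since $n=2l+1$, local duality and (F2) identify the $\K$-dual of $A_l=D_l$ with $\Ext_\Lambda^{2l+1}(D_l,\Lambda)$. By \ref{adjoin}\eqref{ad1} this is isomorphic to $A_l$ as a left module, so $A_l$ is self-injective.
\end{proof}

\end{document}
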